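\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\RC}{{\rm RC}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ob}{\overline{\mathcal O}}

\begin{document}

\title{Highest weight vectors and rigged configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GL_n$ act by conjugation on the $n\times n$ matrices over an algebraically closed field of any characteristic. For every dominant weight and every nilpotent orbit closure we give an explicit homogeneous basis of the space of highest weight vectors in the coordinate ring. This solves a problem posed by R.~Tange; for general weights only spanning sets were known. The basis elements are coefficients of one determinant, they are defined over $\mb Z$, and they are labelled by rigged configurations. They also give bases for the highest weight vectors on all matrices over the ring of invariants, on the closure of any conjugacy class, and on any closed stable subvariety of the nilpotent cone. We extend them to bases of the full coordinate rings and deduce that Tanisaki's equations generate the ideal of a nilpotent orbit closure in every characteristic. In characteristic zero we obtain a higher Specht basis for every Garsia--Procesi module.
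\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field, put $G=\GL_n$, and let $U\le G$ consist of the upper uni-triangular matrices. Conjugation turns $R=k[\Mat_n]$ into a $G$-module: $(g\cdot f)(X)=f(g^{-1}Xg)$. For a $G$-module $M$ we write $M^U_\chi$ for the space of $U$-invariant vectors of weight $\chi\in\mb Z^n$. The weights that matter here are the dominant ones with coordinate sum zero. We write them as
$$\chi=[\lambda,\mu]=(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1),$$
with $\lambda,\mu$ partitions of the same integer $t$ and $l(\lambda)+l(\mu)\le n$. For a partition $\eta$ of $n$, let $\mc O_\eta$ be the class of nilpotent matrices with Jordan blocks of sizes $\eta_i$, and let $\mc N=\Ob_{(n)}$ be the nilpotent cone.

The spaces $R^U_\chi$ and $k[\mc N]^U_\chi$ have been studied since Kostant's paper \cite{Kos}. Their graded dimensions are known, but it has proved harder to write down bases. Tange \cite{T1,T2} did this for special weights, in particular for those with $\chi_2\le0$ or $\chi_{n-1}\ge0$. In \cite{T3} he used transmutation to show that in characteristic $0$ a family of polynomials due to Donin spans $k[\mc N]^U_\chi$ for every $\chi$. Dent and Tange \cite{DT} then gave spanning sets in every characteristic. These families are linearly dependent in general, and \cite[Rem.~6.2]{T3} poses the problem of finding explicit homogeneous bases for all the spaces $k[\mc N]^U_\chi$ and, more generally, $k[\Ob_\eta]^U_\chi$.

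In this paper we solve that problem for all $n$, $\chi$ and $\eta$, in every characteristic. To each rigged configuration $(\nu,J)$ of type $\chi$ we attach a homogeneous polynomial $u_{\nu,J}\in\mb Z[\Mat_n]$. It is a coefficient of a $t\times t$ determinant, and it does not depend on $\eta$. Theorem~\ref{thm.hwv} says that the $u_{\nu,J}$ whose riggings are bounded by the vacancy numbers of $\eta$ form a basis of $k[\Ob_\eta]^U_\chi$, and that for $\eta=(n)$ they form a basis of $R^U_\chi$ over $R^G$.

The method gives more than highest weight vectors. Theorem~\ref{thm.ring} gives a basis of the whole ring $k[\Ob_\eta]$, and shows that the equations proposed by Tanisaki \cite{Tan} generate the vanishing ideal of $\Ob_\eta$ in every characteristic. In characteristic $0$ the result on equations is due to Weyman \cite{W1}. In prime characteristic the problem is discussed in \cite[Sect.~5]{KLMW}, and it was solved for the varieties $\{X\in\mc N\,|\,X^e=0\}$ by Weyman \cite{W2} when $e=2$ and by Muthiah, Weekes and Yacobi \cite{MWY} for all $e$. We know of no earlier proof for general $\eta$.

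The paper is organised as follows. Section~\ref{s.prelim} collects the results from the literature that we use. In Section~\ref{s.det} we construct the $u_{\nu,J}$ and prove the key Proposition~\ref{prop.key}. Section~\ref{s.bases} contains the two theorems above, their extensions to arbitrary conjugacy classes (Corollary to Theorem~\ref{thm.ring}) and to closed stable subvarieties of $\mc N$ (Theorem~\ref{thm.unions}), and the application to Garsia--Procesi modules (Theorem~\ref{thm.GP}). It ends with spanning sets for several matrices in arbitrary characteristic (Theorem~\ref{thm.several}).

We now indicate where the ideas come from. Rigged configurations are due to Kirillov and Reshetikhin \cite{KR}, and we use their enumeration by Kirillov, Schilling and Shimozono \cite{KSS}. For the link between orbit closures and generalised Kostka polynomials see \cite{SW}. Bounding a dimension by studying the zeros, poles and degrees of symmetric rational functions is a technique of Feigin and Stoyanovsky \cite{FS}. Ardonne and Kedem \cite{AK} applied it to fusion products of complex current algebra modules, and their argument is the model for Proposition~\ref{prop.key}. The sums \eqref{eq.g} below have the form of the weight functions of \cite{SV}. What we add is a realisation of these rational functions by determinants in a matrix $X$, and an argument that works in every characteristic. For one matrix, Proposition~\ref{prop.span} is essentially the spanning theorem of \cite{T3,DT}; we give a short proof by a different method.

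\section{Preliminaries}\label{s.prelim}
We identify a partition $\rho$ with its Young diagram, so that $(i,j)$ is the box in row $i$ and column $j$. Its transpose is $\rho'$, and we put
$$Q_r(\rho)=\sum_i\min(r,\rho_i),\qquad\text{so that}\qquad Q_r(\eta')=\eta_1+\cdots+\eta_r.$$
The generic $n\times n$ matrix is denoted by $X$. The \emph{degree} of a rational function in a given variable is the degree of its numerator minus that of its denominator.

\subsection{Good filtrations and exterior powers}\label{ss.good}
Let $\Delta(\chi)$ and $\nabla(\chi)$ be the Weyl module and the induced module of highest weight $\chi$. We use the standard theory of good filtrations, see \cite[II.4, II.A, II.E]{Jan}. In particular $k[\Mat_n^l]$ has a good filtration under simultaneous conjugation, for every $l$.

Enumerate the dominant weights with coordinate sum zero as $\chi^1,\chi^2,\ldots$, in such a way that $\chi^i<\chi^j$ implies $i<j$. For a $G$-module $M$ with weights in the root lattice, let $M_i$ be the largest submodule whose dominant weights are among $\chi^1,\ldots,\chi^i$, with $M_0=0$. If $M$ has a good filtration, then $M_i/M_{i-1}\cong\nabla(\chi^i)\ot M^U_{\chi^i}$.

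Let $V=k^n$, with standard basis $e_1,\ldots,e_n$. For $\chi=[\lambda,\mu]$ put
$$\Lambda_\chi=\bigotimes_{a=1}^{\mu_1}{\textstyle\bigwedge^{\mu'_a}}V^*\ot\bigotimes_{b=1}^{\lambda_1}{\textstyle\bigwedge^{\lambda'_b}}V.$$
This is a tilting module whose weights are $\le\chi$. Its $\chi$-weight space is spanned by the tensor $v_\chi$ with factors $e_n^*\wedge\cdots\wedge e^*_{n+1-\mu'_a}$ and $e_1\wedge\cdots\wedge e_{\lambda'_b}$. Up to scalars there is a unique nonzero homomorphism $\pi:\Lambda_\chi\to\nabla(\chi)$, and it is surjective. The submodule generated by $v_\chi$ is $\Delta(\chi)$, and the quotient by it has a Weyl filtration. So for $\chi=\chi^i$ we have the following.
\begin{enumerate}[(G1)]
\item A homomorphism $\varphi:\Lambda_\chi\to M$ has its image in $M_i$, and in $M_{i-1}$ if $\varphi(v_\chi)=0$.
\item If $M$ has a good filtration, then every element of $M^U_\chi$ is $\varphi(v_\chi)$ for some such $\varphi$. The map $\Lambda_\chi\to M_i/M_{i-1}$ induced by $\varphi$ is $v\mapsto\pi(v)\ot\varphi(v_\chi)$.
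\end{enumerate}

Put $d=\mu_1$ and $\kappa=\chi+(d,\ldots,d)$. This is the partition with column lengths $n-\mu'_d,\ldots,n-\mu'_1,\lambda'_1,\lambda'_2,\ldots$. A semi-standard tableau of shape $\kappa$ with entries $\le n$ determines an element of $\Lambda_\chi$, up to a sign which we fix. For each of the first $d$ columns take the wedge product of the $e_i^*$ with $i$ not in the column, and for each other column take that of the $e_i$ with $i$ in the column. Let $\mc S_\chi$ be the set of these tensors, with signs chosen so that $v_\chi\in\mc S_\chi$. By the standard basis theorem \cite[Sect.~II.2]{ABW}, $\pi$ maps $\mc S_\chi$ bijectively to a basis of $\nabla(\chi)$.

\subsection{Nilpotent orbit closures}\label{ss.orbits}
We have $\mc O_\zeta\subseteq\Ob_\eta$ if and only if $\zeta\le\eta$ in the dominance order. We need three further facts.
\begin{enumerate}[(O1)]
\item The ring $k[\Ob_\eta]$ and the vanishing ideal of $\Ob_\eta$ have good filtrations \cite[Thm.~2.2a]{Don}. So $R^U_\chi\to k[\Ob_\eta]^U_\chi$ is surjective.
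\item The graded character of $k[\Ob_\eta]$ does not depend on $k$. Indeed, $\Ob_\eta$ is normal and is resolved by the cotangent bundle of a partial flag variety, whose structure sheaf has no higher cohomology \cite{MvdK}, \cite[Sect.~5.3]{BK}. So this character is an Euler characteristic.
\item In characteristic $0$ we have $k[\Ob_\eta]\cong k[G/L]$ as $G$-modules, where $L=\prod_j\GL_{\eta'_j}$ \cite{BoK,KP}.
\end{enumerate}
By the branching rule from $G$ to $L$ it follows that, in every characteristic,
\begin{equation}\label{eq.dim}
\dim k[\Ob_\eta]^U_\chi=\text{the coefficient of $s_\kappa$ in }\prod_js_{(d^{\eta'_j})},
\end{equation}
where $s$ denotes a Schur function and $d,\kappa$ are as above.

Let $I_\eta\subseteq R$ be the ideal generated by the coefficients of $z^j$ in the minors of size $n-r$ of $z-X$, for $0\le r<n$ and $j<\eta_{r+1}+\eta_{r+2}+\cdots$. These are Tanisaki's equations. They are homogeneous and have integer coefficients.

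\begin{lem}\label{lem.ideal}
The ideal $I_\eta$ vanishes on $\Ob_\eta$. It contains the entries of $X^n$ and the homogeneous invariants of positive degree. Modulo $I_\eta$, each $r\times r$ minor of $(1-yX)^{-1}$ is a polynomial in $y$ of degree at most $Q_r(\eta')-r$.
\end{lem}
\begin{proof}
The first assertion follows from the Smith normal form of $z-X$ for $X\in\mc O_\eta$. The generators with $r=0$ are the coefficients of the characteristic polynomial. They generate $R^G$, and the Cayley--Hamilton Theorem gives the second assertion. Modulo $I_\eta$ we have $\det(1-yX)=1$. So by Jacobi's identity an $r\times r$ minor of $(1-yX)^{-1}$ is, up to sign, a minor of size $n-r$ of $1-yX$. Putting $z=1/y$ we see that its degree is at most $n-r-(\eta_{r+1}+\eta_{r+2}+\cdots)$.
\end{proof}

\subsection{Rigged configurations}\label{ss.rc}
Fix $\chi=[\lambda,\mu]$. For $a\in\mb Z$ put
$$t_a=\sum_{b>a}\lambda'_b\quad\text{if }a\ge0,\qquad t_a=\sum_{b>-a}\mu'_b\quad\text{if }a\le0.$$
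So $t_0=t$, and $t_a\ne0$ exactly when $-\mu_1<a<\lambda_1$. A \emph{configuration} is a family $\nu=(\nu^a)_{a\in\mb Z}$ of partitions with $|\nu^a|=t_a$. Its \emph{strings} are the pairs $p=(a,i)$ with $1\le i\le l(\nu^a)$. The string $p$ has \emph{colour} $a$ and \emph{length} $r_p=\nu^a_i$. A \emph{rigging} $J$ assigns an integer $J_p\ge0$ to each string, in such a way that $J_{(a,i)}\ge J_{(a,i+1)}$ whenever $\nu^a_i=\nu^a_{i+1}$. The \emph{vacancy numbers} of $\nu$ with respect to $\eta$ are
$$P^a_r=\delta_{a0}\,Q_r(\eta')+Q_r(\nu^{a-1})-2Q_r(\nu^a)+Q_r(\nu^{a+1}).$$
We call the rigged configuration $(\nu,J)$ \emph{$\eta$-admissible} if $J_p\le P^a_{r_p}$ for every string $p=(a,i)$. The finite set of these is denoted by $\RC(\chi,\eta)$. Clearly $\RC(\chi,\zeta)\subseteq\RC(\chi,\eta)$ when $\zeta\le\eta$. With $\alpha^a_r$ the length of column $r$ of $\nu^a$, put
$$cc(\nu,J)=\sum_{a,r}\alpha^a_r(\alpha^a_r-\alpha^{a+1}_r)+\sum_pJ_p.$$

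\begin{lem}\label{lem.count}
$|\RC(\chi,\eta)|=\dim k[\Ob_\eta]^U_\chi$.
\end{lem}
\begin{proof}
For $\chi=0$ both sides are $1$, so assume $d\ge1$. After adding $d$ to the colours, our configurations and vacancy numbers are those of \cite[Sect.~2.2]{KSS} for the partition $\kappa$ and the rectangles $(d^{\eta'_j})$. The main theorem of that paper says that the right side of \eqref{eq.dim} counts the $(\nu,J)\in\RC(\chi,\eta)$ which satisfy $P^a_r\ge0$ for all $a>-d$ and all $r\ge1$.

This extra condition is automatic. The function $r\mapsto P^a_r$ is zero at $0$, is nonnegative at the parts of $\nu^a$, and equals $\kappa'_{a+d}-\kappa'_{a+d+1}\ge0$ for large $r$. On an interval with no part of $\nu^a$ in its interior it is concave, because $Q_r(\nu^a)$ is affine there. So it is nonnegative everywhere.
\end{proof}

We fix a total order on the configurations along which $\sum_pr_p^2$ is weakly increasing. We list the strings $(a,i)$ of a configuration lexicographically and then order its riggings lexicographically. Comparing first $\nu$ and then $J$, we get a total order on all rigged configurations of type $\chi$. It does not depend on $\eta$.

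\subsection{Semi-invariants of quivers}\label{ss.quivers}
Take a quiver without oriented cycles and a space $V_x\ne0$ at each vertex. Let $F$ be a polynomial function on the space of representations which is multiplied by $\prod_x\det(g_x)^{m_x}$ under each base change $(g_x)$. By the theorem of Derksen--Weyman \cite{DW} and Domokos--Zubkov \cite{DZ}, valid in every characteristic, $F$ is a linear combination of determinants of maps
$$\bigoplus_xV_x^{a_x}\to\bigoplus_xV_x^{b_x},\qquad b_x-a_x=m_x,$$
whose blocks are fixed linear combinations of paths, evaluated in the representation. The span of these determinants is unchanged if the coefficients of the paths are restricted to a nonempty open set. So we may eliminate the scalar blocks and assume that $a_xb_x=0$ for all $x$.

\section{Determinants and rigged configurations in arbitrary characteristic}\label{s.det}
Fix $\chi=[\lambda,\mu]$ and an order of the boxes of $\lambda$ and of $\mu$. Let $Z=(Z_{ab})$ be a $\mu_1\times\lambda_1$ matrix of polynomials in $z$. Given covectors $f_{(i,a)}$, $(i,a)\in\mu$, and vectors $w_{(j,b)}$, $(j,b)\in\lambda$, let $v\in\Lambda_\chi$ be obtained by taking wedge products down the columns, and put
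$$D_v(Z)=\det\big(\langle f_{(i,a)},Z_{ab}(X)\,w_{(j,b)}\rangle\big)_{(i,a)\in\mu,\ (j,b)\in\lambda}\,.$$
For fixed $Z$ this extends to a $G$-homomorphism $v\mapsto D_v(Z):\Lambda_\chi\to R$. In particular
$$D_\chi(Z):=D_{v_\chi}(Z)=\det\big(Z_{ab}(X)_{n+1-i,\,j}\big)_{(i,a)\in\mu,\ (j,b)\in\lambda}$$
lies in $R^U_\chi$. It is unchanged by the following \emph{elementary operations} on $Z$.
\begin{enumerate}[(E1)]
\item Adding a matrix of constants.
\item Adding a scalar multiple of a column to the next column, or of a row to the next row.
\end{enumerate}
For (E1) this holds because $n+1-i>j$ for all the indices that occur. For (E2) it holds because $(j,b+1)\in\lambda$ implies $(j,b)\in\lambda$, and likewise for $\mu$.

All this makes sense for $l$ matrices $X_1,\ldots,X_l$, if the entries of $Z$ are polynomials in noncommuting variables $z_1,\ldots,z_l$. We allow this in the next proposition. After it we return to $l=1$ until Section~\ref{ss.several}.

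\begin{prop}\label{prop.span}
The elements $D_\chi(Z)$ generate $k[\Mat_n^l]^U_\chi$ as a module over $k[\Mat_n^l]^G$.
\end{prop}
\begin{proof}
Let $f\in k[\Mat_n^l]^U_\chi$ be homogeneous and choose $e>\deg f$. By (G2) we have $f=\varphi(v_\chi)$ for a homomorphism $\varphi$ from $\Lambda_\chi$ to the piece of degree $\deg f$.

Consider the following quiver. It has two vertices $1,2$ with space $V$, and arrows $A,X_1,\ldots,X_l$ from $1$ to $2$. For each column $b$ of $\lambda$ it has a vertex with space $k^{\lambda'_b}$ and an arrow $B_b$ from it to $1$. For each column $a$ of $\mu$ it has a vertex with space $k^{\mu'_a}$ and an arrow $C_a$ to it from $2$. Let $v\in\Lambda_\chi$ be formed from the rows of the $C_aA$ and the columns of the $B_b$. Then
$$F=\det(A)^e\,\varphi(v)(A^{-1}X_1,\ldots,A^{-1}X_l)$$
is a polynomial semi-invariant. Its exponents $m_x$ are $-e$ at $1$, $e$ at $2$, $-1$ at the vertices belonging to $\lambda$, and $1$ at those belonging to $\mu$.

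Apply Section~\ref{ss.quivers} to $F$. Then put $A=1$, and take for the $B_b$ and $C_a$ the matrices which give $v=v_\chi$. We find that $f$ is a linear combination of determinants
$$\det\begin{pmatrix}H_{11}(X)&H_{12}(X)B\\ CH_{21}(X)&CH_{22}(X)B\end{pmatrix}.$$
Here $B$ and $C$ are block diagonal with blocks $B_b$ and $C_a$, and $(H_{ij})$ is an $(e+\mu_1)\times(e+\lambda_1)$ matrix of polynomials in the $z_i$ of degree at most $1$. We may assume that the $e\times e$ matrix $H_{11}(0)$ is invertible. As a formal power series in the entries of the $X_i$, the determinant then equals
$$\pm\det(H_{11}(X))\,D_\chi(Z),\qquad Z=H_{22}-H_{21}H_{11}^{-1}H_{12}.$$
The first factor is $G$-invariant. Now take components of degree $\deg f$. To compute them we may truncate $Z$ to a polynomial matrix. The homogeneous components of $D_\chi(Z)$ then lie in the span of the $D_\chi(Z(sz_1,\ldots,sz_l))$, $s\in k$, and the result follows.
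\end{proof}

We now make a particular choice of $Z$. Let $\Omega$ be a finite set of \emph{points}, partitioned into sets $\Omega_a$ of points of \emph{colour} $a$, $-\mu_1<a<\lambda_1$. Two points are \emph{adjacent} if their colours differ by $1$. Take indeterminates $c_p,y_p$ for $p\in\Omega$. Put $g_1=1$ and, for $2\le b\le\lambda_1$,
\begin{equation}\label{eq.g}
g_b(y)=\sum_{p_1\in\Omega_1,\ldots,\,p_{b-1}\in\Omega_{b-1}}
\frac{c_{p_1}c_{p_2}\cdots c_{p_{b-1}}}{(y-y_{p_1})(y_{p_1}-y_{p_2})\cdots(y_{p_{b-2}}-y_{p_{b-1}})}\,.
\end{equation}
Define $h_a(y)$, $1\le a\le\mu_1$, in the same way from $\Omega_{-1},\ldots,\Omega_{1-a}$. Let $Z^\Omega$ be the matrix of power series in $z$ given by
\begin{equation}\label{eq.Z}
Z^\Omega_{ab}=\sum_{p\in\Omega_0}c_p\,h_a(y_p)\,g_b(y_p)\,\frac{z}{1-y_pz}\,.
\end{equation}
So each summand of $Z^\Omega_{ab}$ comes from a chain with one point of each of the colours $1-a,\ldots,b-1$. It follows that $D_v(Z^\Omega)$, a formal power series in the entries of $X$, is homogeneous of degree $t_a$ in the $c_p$ with $p\in\Omega_a$.

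Let $\nu$ be a configuration and take for $\Omega$ its set of strings. Put
$$A_\nu=\prod(y_p-y_q)^{\min(r_p,r_q)},$$
the product being over the pairs in which the colour of $q$ is one more than that of $p$, and
$$D_v^\nu=A_\nu\cdot\Big(\text{coefficient of }\prod_pc_p^{r_p}\text{ in }D_v(Z^\Omega)\Big).$$
In \eqref{eq.Z} each denominator $y_p-y_q$ is accompanied by $c_pc_q$. So $A_\nu$ clears all denominators, and $D^\nu_v$ is a power series in the $y_p$ and the entries of $X$. For a rigging $J$ we define
\begin{equation}\label{eq.u}
u^v_{\nu,J}=\text{coefficient of }\prod_py_p^{m_p}\text{ in }D_v^\nu,\qquad
m_{(a,i)}=J_{(a,i)}+2\sum_{j>i}\nu^a_j,
\end{equation}
and we put $u_{\nu,J}=u^{v_\chi}_{\nu,J}$.

If $X$ has degree $1$ and each $y_p$ has degree $-1$, then each summand of $Z^\Omega_{ab}(X)$ has degree equal to the number of points in its chain. So $u^v_{\nu,J}$ is a homogeneous polynomial in the entries of $X$, of degree
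$$\sum_pr_p-\deg A_\nu+\sum_pm_p=cc(\nu,J),$$
where $\deg A_\nu$ is the ordinary degree. It has integer coefficients if $v\in\mc S_\chi$. The map $v\mapsto u^v_{\nu,J}$ is a $G$-homomorphism, so $u_{\nu,J}\in R^U_\chi$.

\begin{lem}\label{lem.dense}
Let $Z$ be a $\mu_1\times\lambda_1$ matrix over $zk[z]$. Then $Z\equiv Z^\Omega\bmod z^n$ for some $\Omega$ and some values $c_p,y_p\in k$ with $y_p\ne y_q$ for adjacent $p,q$.
\end{lem}
\begin{proof}
We use the following observation. If $f_1,\ldots,f_N\in k(y)$ have distinct degrees, then they are linearly independent. So the vectors $(f_1(y),\ldots,f_N(y))$ span $k^N$, even when $y$ has to avoid a given finite subset of $k$.

We first show by induction on $m$ that, for every $N$, the coefficients of $y^{-1},\ldots,y^{-N}$ in the expansions at infinity of $g_2,\ldots,g_m$ can be prescribed arbitrarily by choosing the points of colours $1,\ldots,m-1$. There is nothing to prove for $m=1$. Let $\tilde g_1=1,\tilde g_2,\ldots,\tilde g_{m-1}$ be formed as in \eqref{eq.g}, but starting from colour $2$. The coefficient of $y^{-j-1}$ in $g_{b+1}$ is $\sum_{p\in\Omega_1}c_p\,y_p^j\,\tilde g_b(y_p)$. By induction we can arrange that $\tilde g_b$ has degree $-(b-1)N$. The functions $y^j\tilde g_b$, $0\le j<N$, then have distinct degrees, and the observation completes the induction.

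So we can arrange that $g_b$ has degree $-(b-1)n$ and, in the same way, that $h_a$ has degree $-(a-1)n\lambda_1$. The functions $y^jh_ag_b$, $0\le j<n-1$, then have distinct degrees. The coefficient of $z^{j+1}$ in $Z^\Omega_{ab}$ is $\sum_{p\in\Omega_0}c_p\,y_p^j\,h_a(y_p)g_b(y_p)$, so the observation applies once more.
\end{proof}

\begin{prop}\label{prop.key}
Let $v\in\Lambda_\chi$ and let $\theta$ be a linear form on $R$ which vanishes on $I_\eta$. Assume that the function $\Psi(Z)=\theta(D_v(Z))$ is unchanged by the elementary operations.
\begin{enumerate}[{\rm(i)}]
\item If $\Psi=0$, then $\theta(u^v_{\nu,J})=0$ for all $(\nu,J)$.
\item If $\Psi\ne0$, then there is a largest $(\nu,J)$ with $\theta(u^v_{\nu,J})\ne0$, and it is $\eta$-admissible.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem.ideal}, $\Psi$ is a polynomial in the coefficients of $1,z,\ldots,z^{n-1}$ in $Z$. So it can be evaluated on matrices of power series over any commutative $k$-algebra. Since $k$ is infinite, it is still unchanged by the elementary operations, with scalars from that algebra.

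For a configuration $\nu$ with set of strings $\Omega$, let $F_\nu$ be the coefficient of $\prod_pc_p^{r_p}$ in $\Psi(Z^\Omega)$. It is a rational function in the $y_p$. The product $A_\nu F_\nu$ is a polynomial, and
\begin{equation}\label{eq.theta}
\theta(u^v_{\nu,J})=\text{coefficient of }\prod_py_p^{m_p}\text{ in }A_\nu F_\nu.
\end{equation}
This gives (i).

Now assume $\Psi\ne0$. By (E1) and Lemma~\ref{lem.dense} we have $\Psi(Z^\Omega)\ne0$ for some $\Omega$. Putting $c_p=0$ amounts to deleting $p$, and points of the same colour play symmetric roles. So for any $\Omega$, each nonzero coefficient of $\Psi(Z^\Omega)$ as a polynomial in the $c_p$ is, after renaming the variables, one of the $F_\nu$. Let $\nu$ be the largest configuration with $F_\nu\ne0$, and let $\Omega$ from now on be its set of strings.

\smallskip
\noindent{\bf Claim 1.} {\it If $p\ne q$ have the same colour, then $F_\nu$ vanishes to order at least $2\min(r_p,r_q)$ along $y_p=y_q$.}

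\smallskip
Put $r=r_p$ and $s=r_q$, say with $r\ge s$. Let $\Phi(c_p,c_q)$ be the coefficient in $\Psi(Z^\Omega)$ of the product of the $c_x^{r_x}$ with $x\ne p,q$. It is homogeneous of degree $r+s$. If $i+j=r+s$ and $\max(i,j)>r$, then $i^2+j^2>r^2+s^2$. The coefficient of $c_p^ic_q^j$ in $\Phi$ then belongs to a configuration larger than $\nu$, so it is zero. Hence
$$\Phi=(c_pc_q)^sH(c_p,c_q),$$
with $H$ homogeneous of degree $r-s$ and $H(1,0)=F_\nu$.

Put $\varepsilon=y_p-y_q$, and let $O$ be the discrete valuation ring of rational functions in the $y$'s with no pole along $\varepsilon=0$. A chain contains at most one of $p$ and $q$. So each coefficient of $Z^\Omega$ has the form $\phi_0+c_p\phi(y_p)+c_q\phi(y_q)$, where $\phi_0$ and the rational function $\phi$ involve only the variables of the other points. Substitute $c_p=\alpha+\beta/\varepsilon$ and $c_q=-\beta/\varepsilon$, with $\alpha,\beta$ new indeterminates. The coefficient becomes
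$$\phi_0+\alpha\phi(y_p)+\beta\,\frac{\phi(y_p)-\phi(y_q)}{\varepsilon},$$
which has no pole along $\varepsilon=0$. Therefore
$$(\alpha\varepsilon+\beta)^s(-\beta)^s\cdot\varepsilon^{-2s}H(\alpha+\beta/\varepsilon,-\beta/\varepsilon)\in O[\alpha,\beta].$$
The polynomial $(\alpha\varepsilon+\beta)^s(-\beta)^s$ is primitive, so by Gauss's Lemma the remaining factor lies in $O[\alpha,\beta]$. Taking $\alpha=1$ and $\beta=0$ we get $\varepsilon^{-2s}F_\nu\in O$.

\smallskip
\noindent{\bf Claim 2.} {\it If $p$ has colour $e$ and length $r$, then the degree of $F_\nu$ in $y_p$ is at most $\delta_{e0}\,Q_r(\eta')-2r$.}

\smallskip
First let $e=0$. We have $z/(1-yz)=y^{-1}(1-yz)^{-1}-y^{-1}$. So by (E1) we may replace $z/(1-y_pz)$ by $y_p^{-1}(1-y_pz)^{-1}$ in the summand of \eqref{eq.Z} for $p$. Write $v$ as a sum of tensors formed from covectors $f_{(i,a)}$ and vectors $w_{(j,b)}$. For each of them the matrix defining $D_v$ becomes
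$$M+c_p\,y_p^{-1}\,C\,(1-y_pX)^{-1}B.$$
Here $M$ involves neither $c_p$ nor $y_p$, the $t\times n$ matrix $C$ has rows $h_a(y_p)f_{(i,a)}$, and the $n\times t$ matrix $B$ has columns $g_b(y_p)w_{(j,b)}$. The entries of $B$ and $C$ do not involve $c_p$ and have degree $\le0$ in $y_p$. By Laplace expansion and the Cauchy--Binet formula, the coefficient of $c_p^r$ in the determinant is $y_p^{-r}$ times a signed sum of products of a minor of $M$ with $r\times r$ minors of $C$, of $(1-y_pX)^{-1}$ and of $B$. By Lemma~\ref{lem.ideal} its degree in $y_p$ modulo $I_\eta$ is at most $Q_r(\eta')-2r$.

Now let $e>0$. The point $p$ occurs only in the $g_b$ with $b>e$. By (E2) we may add $c_p/y_p$ times column $e$ of $Z^\Omega$ to column $e+1$. This replaces $g_{e+1}$ by $g_{e+1}+c_py_p^{-1}g_e$. The summands of $g_{e+1}$ which contain $c_p$ are the summands of $g_e$ multiplied by $c_p/(y'-y_p)$, where $y'$ is the last variable of the summand of $g_e$ (so $y'=y$ if $e=1$). After the operation this factor becomes
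$$c_p\Big(\frac1{y'-y_p}+\frac1{y_p}\Big)=\frac{c_p\,y'}{y_p(y'-y_p)}\,,$$
which has degree $-2$ in $y_p$. For $b>e+1$, the summands of $g_b$ which contain $c_p$ already have degree $-2$ in $y_p$. So the new matrix is $Z'+c_pZ''$, where $Z'$ involves neither $c_p$ nor $y_p$, and the coefficients of $Z''$ are free of $c_p$ and have degree $\le-2$ in $y_p$. The coefficient of $c_p^r$ in $\Psi(Z'+c_pZ'')$ therefore has degree $\le-2r$. For $e<0$ we argue in the same way with rows. This proves Claim 2.

\smallskip
By Claim 1 there is a nonzero polynomial $K$ with
$$A_\nu F_\nu=K\cdot\prod_a\prod_{i<j}\big(y_{(a,i)}-y_{(a,j)}\big)^{2\nu^a_j}.$$
By Claim 2, for a string $p$ of colour $a$ and length $r$, the degree of $K$ in $y_p$ is at most
$$\delta_{a0}\,Q_r(\eta')-2r+Q_r(\nu^{a-1})+Q_r(\nu^{a+1})-2\big(Q_r(\nu^a)-r\big)=P^a_r.$$
Interchanging the variables of two strings with the same colour and length fixes $F_\nu$, $A_\nu$ and the double product, so it fixes $K$. Hence the exponent vector $J$ of the lexicographically largest monomial of $K$ is a rigging, and $(\nu,J)$ is $\eta$-admissible.

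The largest monomial of $A_\nu F_\nu$ is $\prod_py_p^{m_p}$, with $m_p$ as in \eqref{eq.u}. By \eqref{eq.theta} and the choice of $\nu$, the form $\theta$ is nonzero on $u^v_{\nu,J}$ and zero on the elements belonging to all larger rigged configurations.
\end{proof}

\section{Bases and equations}\label{s.bases}
\subsection{Bases for the highest weight vectors}

\begin{thm}\label{thm.hwv}
Let $k$ have any characteristic, let $\chi$ be a dominant weight with coordinate sum zero, and let $\eta$ be a partition of $n$.
\begin{enumerate}[{\rm(i)}]
\item The restrictions to $\Ob_\eta$ of the $u_{\nu,J}$ with $(\nu,J)\in\RC(\chi,\eta)$ form a basis of $k[\Ob_\eta]^U_\chi$. The element $u_{\nu,J}$ is homogeneous of degree $cc(\nu,J)$.
\item The $u_{\nu,J}$ with $(\nu,J)\in\RC(\chi,(n))$ form a basis of $k[\Mat_n]^U_\chi$ as a module over $k[\Mat_n]^G$.
\end{enumerate}
\end{thm}
\begin{proof}
(i). By Proposition~\ref{prop.span} and (O1), the restrictions of the $D_\chi(Z)$ span $k[\Ob_\eta]^U_\chi$. Take a linear form on $k[\Ob_\eta]$ which vanishes on the given elements, and let $\theta$ be its pull-back to $R$. Proposition~\ref{prop.key} applies with $v=v_\chi$ and shows that $\theta(D_\chi(Z))=0$ for all $Z$. So the given elements span $k[\Ob_\eta]^U_\chi$. By Lemma~\ref{lem.count} they form a basis.

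(ii). The $R^G$-module $R^U_\chi$ is free, and homogeneous elements of it form a basis as soon as their restrictions form a basis of $k[\mc N]^U_\chi$, see \cite[Lem.~1]{T3}. So (ii) follows from (i).
\end{proof}

\begin{rems}
1.\ Let $\lambda=\mu=(1,1)$, and let $M_j$ be the lower left $2\times2$ corner of $X^j$. For $\nu^0=(2)$ we get, up to sign, the coefficients of $y^J$ in $\det(M_1+yM_2+y^2M_3+\cdots)$, where $0\le J\le\eta_1+\eta_2-4$. For $\nu^0=(1,1)$ we get the coefficients of $c_1c_2$ in $\det(c_1M_{J_1+3}+c_2M_{J_2+1})$, where $0\le J_2\le J_1\le\eta_1-4$. For $n=4$ and $\eta=(4)$ this leaves two elements, of degrees $2$ and $4$. The superfluous element of degree $3$ noted in \cite[Rem.~6.2]{T3} is the one with $J=1$.\\
2.\ For $\chi=(3,3,0,-2,-2,-2)$ the piece of lowest degree of $k[\mc N]^U_\chi$ has degree $9$ and dimension $2$ \cite[Rem.~3.3]{T3}. Its basis is given by $J=0$ and
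$$(\nu^{-1},\nu^0,\nu^1,\nu^2)=\big((3),(2,2,2),(2,2),(2)\big),\quad\big((2,1),(2,2,1,1),(2,2),(2)\big).$$
3.\ Regard $D_\chi(Z)$ as a polynomial in the coefficients of $Z$. Its coefficients are, up to sign, twisted bideterminants in the sense of \cite{DT}, evaluated at corners of the powers of $X$. Our $u_{\nu,J}$ are integer combinations of these. We do not address the variant of the problem, also mentioned in \cite{T3}, in which the basis has to be a subset of the spanning set given there.
\end{rems}

\subsection{The coordinate rings and their equations}
Let $\mc B_\eta$ be the set of quadruples $\beta=(\chi,v,\nu,J)$, where $\chi$ is dominant with coordinate sum zero, $v\in\mc S_\chi$ and $(\nu,J)\in\RC(\chi,\eta)$. We write $u_\beta=u^v_{\nu,J}$.

\begin{thm}\label{thm.ring}
In every characteristic, $I_\eta$ is the vanishing ideal of $\Ob_\eta$, and the restrictions of the $u_\beta$, $\beta\in\mc B_\eta$, form a basis of $k[\Ob_\eta]$. Moreover, the $u_\beta$ give a $\mb Z$-basis of the quotient of $\mb Z[\Mat_n]$ by the ideal generated by Tanisaki's equations.
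\end{thm}
\begin{proof}
By (O1), (G2) and Theorem~\ref{thm.hwv}, the $u_\beta$ with $\chi=\chi^i$ give a basis of the section $k[\Ob_\eta]_i/k[\Ob_\eta]_{i-1}$ of the filtration from Section~\ref{ss.good}. So the $u_\beta$ form a basis of $k[\Ob_\eta]$. Since $R/I_\eta$ maps onto $k[\Ob_\eta]$, the assertion about $I_\eta$ will follow once we show that they span $R/I_\eta$.

Let $\chi=\chi^i$. If $\tilde Z$ comes from $Z$ by an elementary operation, then the homomorphism $v\mapsto D_v(\tilde Z)-D_v(Z)$ kills $v_\chi$. By (G1) its image lies in $R_{i-1}$. So Proposition~\ref{prop.key} applies to every $v\in\Lambda_\chi$ and every $\theta$ which vanishes on $I_\eta+R_{i-1}$. It gives
$$D_v(Z)\in I_\eta+R_{i-1}+{\rm span}\{u^v_{\nu,J}\,|\,(\nu,J)\in\RC(\chi,\eta)\}.$$
By (G2) and Proposition~\ref{prop.span}, $R_i$ is spanned modulo $R_{i-1}$ by the products $sD_v(Z)$ with $s\in R^G$ and $v\in\mc S_\chi$. Modulo $I_\eta$ each such $s$ is a constant. By induction on $i$ we obtain
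\begin{equation}\label{eq.Ri}
R_i\subseteq I_\eta+{\rm span}\{u_\beta\,|\,\beta\in\mc B_\eta\text{ has first component among }\chi^1,\ldots,\chi^i\}.
\end{equation}
As $R$ is the union of the $R_i$, the $u_\beta$ span $R/I_\eta$.

Each graded piece of the quotient over $\mb Z$ is a finitely generated abelian group. The $u_\beta$ of that degree become a basis after tensoring with any algebraically closed field, so they are a $\mb Z$-basis.
\end{proof}

\begin{cor}
Let $C$ be any conjugacy class in $\Mat_n$. Let $f_1,\ldots,f_n\in k[z]$ be its invariant factors, with $f_{i+1}\,|\,f_i$, and put $\eta_i=\deg f_i$.
\begin{enumerate}[{\rm(i)}]
\item The $u_{\nu,J}$ with $(\nu,J)\in\RC(\chi,\eta)$ restrict to a basis of $k[\ov C]^U_\chi$, and the $u_\beta$ with $\beta\in\mc B_\eta$ restrict to a basis of $k[\ov C]$.
\item The vanishing ideal of $\ov C$ is generated by the coefficients of the remainders of the minors of size $n-r$ of $z-X$ on division by $f_{r+1}\cdots f_n$, for $0\le r<n$.
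\end{enumerate}
\end{cor}
\begin{proof}
Let $I$ be the vanishing ideal and let $I'$ be the ideal described in (ii). By the Smith normal form, $I'\subseteq I$. For $j<\eta_{r+1}+\cdots+\eta_n$, the coefficient of $z^j$ in a remainder is the coefficient of $z^j$ in the minor, plus terms of lower degree in $X$. So the ideals of top degree forms satisfy $I_\eta\subseteq\gr I'\subseteq\gr I$.

By Theorem~\ref{thm.ring}, $R/I_\eta$ is a domain. Its quotient $R/\gr I$ has dimension $\dim C=n^2-\sum_i(2i-1)\eta_i=\dim\mc O_\eta$. Hence $I_\eta=\gr I'=\gr I$. This gives $I'=I$, and $\gr k[\ov C]=k[\Ob_\eta]$ as $G$-modules. Now (i) follows from Theorems~\ref{thm.hwv} and~\ref{thm.ring} by induction on the degree, since the top degree form of a highest weight vector is again one.
\end{proof}

For a closed $G$-stable subvariety $Y$ of $\mc N$, possibly reducible, let $\RC(\chi,Y)$ and $\mc B_Y$ be the unions of the sets $\RC(\chi,\eta)$, respectively $\mc B_\eta$, over the orbits $\mc O_\eta\subseteq Y$.

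\begin{thm}\label{thm.unions}
The $u_\beta$ with $\beta\in\mc B_Y$ restrict to a basis of $k[Y]$, and the $u_{\nu,J}$ with $(\nu,J)\in\RC(\chi,Y)$ restrict to a basis of $k[Y]^U_\chi$.
\end{thm}
\begin{proof}
We define a total order $\prec$ on $\mc B=\mc B_{(n)}$. First compare the weights by their enumeration, then the tensors $v$ by any fixed order of $\mc S_\chi$, and then the rigged configurations by the \emph{opposite} of the order from Section~\ref{ss.rc}. We claim that
\begin{equation}\label{eq.triangular}
u_\beta\in I_\eta+{\rm span}\{u_\gamma\,|\,\gamma\in\mc B_\eta,\ \gamma\prec\beta\}\qquad\text{for }\beta\in\mc B\setminus\mc B_\eta.
\end{equation}
Let $\beta=(\chi^i,v,\nu,J)$ and let $\theta$ vanish on the right side. By \eqref{eq.Ri} it vanishes on $R_{i-1}$, so Proposition~\ref{prop.key} applies as in the proof of Theorem~\ref{thm.ring}. If $\theta(u_\beta)\ne0$, then $\theta(u^v_{\tilde\nu,\tilde J})\ne0$ for some $\eta$-admissible $(\tilde\nu,\tilde J)>(\nu,J)$. This contradicts the choice of $\theta$, and \eqref{eq.triangular} follows.

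The $u_\beta$, $\beta\in\mc B$, are a basis of $k[\mc N]$. The \emph{leading index} of a nonzero $f\in k[\mc N]$ is the largest $\beta$ which occurs in its expansion. If it lies in $\mc B_\eta$, then $f$ is nonzero on $\Ob_\eta$, by \eqref{eq.triangular} and Theorem~\ref{thm.ring}. So no element of the vanishing ideal of $Y$ has its leading index in $\mc B_Y$. In particular the $u_\beta$, $\beta\in\mc B_Y$, are linearly independent on $Y$.

To see that they span, we use induction on the number of orbits in $Y$, the empty case being trivial. Let $\mc O_\eta$ be a maximal orbit in $Y$, and put $Y'=Y\setminus\mc O_\eta$ and $Y''=Y'\cap\Ob_\eta$. The partial sums of the meet $\zeta\wedge\eta$ in the dominance order are the minima of those of $\zeta$ and $\eta$. So $\mc B_\zeta\cap\mc B_\eta=\mc B_{\zeta\wedge\eta}$, and therefore $\mc B_{Y'}\cap\mc B_\eta=\mc B_{Y''}$. The ring $k[Y]$ embeds in the kernel of the surjective difference map $k[Y']\oplus k[\Ob_\eta]\to k[Y'']$. So in each degree the dimension of $k[Y]$ is at most the number of elements of $\mc B_{Y'}\cup\mc B_\eta=\mc B_Y$ of that degree. This proves the first assertion.

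Comparing dimensions in each degree, we see that every $\beta\notin\mc B_Y$ is the leading index of an element of the vanishing ideal of $Y$. So on $Y$ each $u_\beta$ is a combination of the $u_\gamma$ with $\gamma\in\mc B_Y$ and $\gamma\preceq\beta$. Hence the image of $k[\mc N]_i$ in $k[Y]$ has as a basis the $u_\beta$, $\beta\in\mc B_Y$, with first component among $\chi^1,\ldots,\chi^i$. By (G2) the $i$-th section of the resulting filtration of $k[Y]$ is a direct sum of $|\RC(\chi^i,Y)|$ copies of $\nabla(\chi^i)$. So $\dim k[Y]^U_\chi=|\RC(\chi,Y)|$, and the second assertion follows.
\end{proof}

\begin{rems}
1.\ Let $\mc O_\eta$ be the largest orbit with $\eta_1\le e$, and let $I$ be generated by the entries of $X^e$ and the coefficients of the characteristic polynomial. Modulo $I$ the entries of $(1-yX)^{-1}$ have degree $\le e-1$. By Jacobi's identity the minors of size $n-r$ of $1-yX$ then have degree at most $\min(re,n)-r=Q_r(\eta')-r$. So $I_\eta\subseteq I$, and Theorem~\ref{thm.ring} gives $I=I_\eta$. This recovers the theorem of \cite{MWY} that $I$ is radical.\\
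2.\ We do not claim that $u_\beta$ vanishes on $Y$ when $\beta\notin\mc B_Y$, but this can be achieved by a unitriangular correction. Let $Y_\beta$ be the union of the orbits $\mc O_\eta$ with $\beta\notin\mc B_\eta$, and subtract from $u_\beta$ its expansion in our basis of $k[Y_\beta]$. By the last proof, the result is a basis of $k[\mc N]$ in which the ideal of every closed $G$-stable subvariety is spanned by a subset. We have no closed formula for the correction.
\end{rems}

\subsection{Garsia--Procesi modules}
In this subsection $k$ has characteristic $0$. Let $\Gamma_\eta$ be the quotient of $k[x_1,\ldots,x_n]$ by the image of $I_\eta$ under restriction to the diagonal matrices. This is the Garsia--Procesi module of $\Sym_n$ usually denoted by $R_{\eta'}$. It has dimension $n!/\prod_j\eta'_j!$, see \cite{DP,Tan}.

A \emph{higher Specht basis} of a $\Sym_n$-module is a basis which splits into blocks, each of which transforms like the standard polytabloid basis of a Specht module. Such bases of $\Gamma_\eta$ were given for $\eta=(n)$ in \cite{ATY}, for $l(\eta')\le2$ in \cite{GR}, and for $l(\eta')\le3$ and for hooks in \cite{CGH}. We give one for every $\eta$. Our polynomials are defined differently from those in the conjecture of Chou and Hanada studied in \cite{CGH}, and we do not prove that conjecture.

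For a partition $\rho$ of $n$ put $\chi_\rho=\rho'-(1,\ldots,1)$. Then $\chi_\rho=[\lambda,1^t]$ with $t=n-\rho_1$ and $\lambda'_b=\rho_{b+1}$, so the matrices $Z$ are rows $(Z_1,Z_2,\ldots)$. Put $Z_0=1$. For a tableau $T$ of shape $\rho$ with entries $1,\ldots,n$ define
$$\Sp_T(Z)=\prod_{j=1}^{\rho_1}\det\big(Z_{b-1}(x_{T(i,j)})\big)_{1\le i,b\le\rho'_j}\,.$$
Let $f^T_{\nu,J}$ be obtained from $\Sp_T(Z^\Omega)$ in the same way as $u^v_{\nu,J}$ is obtained from $D_v(Z^\Omega)$.

\begin{thm}\label{thm.GP}
The $f^T_{\nu,J}$, with $\rho$ a partition of $n$, $T$ standard of shape $\rho$ and $(\nu,J)\in\RC(\chi_\rho,\eta)$, form a homogeneous higher Specht basis of $\Gamma_\eta$. The blocks are obtained by fixing $\rho$ and $(\nu,J)$.
\end{thm}
\begin{proof}
Let $M^\rho$ be the Young permutation module and $S^\rho\subseteq M^\rho$ the Specht module. The polynomial $\Sp_T(Z)$ is the image of the polytabloid of $T$ under the homomorphism
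\begin{equation}\label{eq.tabloid}
M^\rho\to k[x_1,\ldots,x_n],\qquad\{T\}\mapsto\prod_{(i,j)\in\rho}Z_{i-1}(x_{T(i,j)}).
\end{equation}
So sending the polytabloid of $T$ to $f^T_{\nu,J}$ defines a homomorphism on $S^\rho$. It remains to prove that we have a basis.

By complete reducibility, $k[x_1,\ldots,x_n]$ is spanned by the images of the $S^\rho$ under homomorphisms defined on the $M^\rho$. Symmetric tensors are spanned by pure powers. So these homomorphisms are linear combinations of those of the form \eqref{eq.tabloid}, where $Z_0$ is now any polynomial with $Z_0(0)\ne0$. In $\Gamma_\eta$ we have $x_i^n=0$, and $\prod_iZ_0(x_i)$ is a nonzero constant. So we may divide all $Z_b$ by $Z_0$ modulo $z^n$. Thus $\Gamma_\eta$ is spanned by the $\Sp_T(Z)$ with $T$ standard and $Z_0=1$.

For $Z_0=1$, the product in \eqref{eq.tabloid} is up to sign the restriction of some $D_v(Z)$ to the diagonal matrices. Indeed, take the covectors $e_i^*$ with $i$ outside the first row of $T$, and for column $b$ of $\lambda$ take the vectors $e_i$ with $i$ in row $b+1$ of $T$. Hence $\Sp_T(Z)$ is the restriction of $D_v(Z)$ for some $v$ independent of $Z$, and $f^T_{\nu,J}$ is the restriction of $u^v_{\nu,J}$. The elementary operations clearly leave $\Sp_T(Z)$ unchanged. Applying Proposition~\ref{prop.key} to the linear forms on $R$ which factor through $\Gamma_\eta$, we see that the given elements span $\Gamma_\eta$.

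By \eqref{eq.dim} and Lemma~\ref{lem.count}, $|\RC(\chi_\rho,\eta)|$ is the Kostka number $K_{\rho\eta'}$. So the number of given elements is $\sum_\rho K_{\rho\eta'}\dim S^\rho=\dim M^{\eta'}=\dim\Gamma_\eta$.
\end{proof}

\subsection{Several matrices}\label{ss.several}
Finally we extend the spanning result \cite[Thm.~5]{T3} to arbitrary characteristic. The equivariant polynomial maps $\Mat_n^l\to\Mat_n$ form a finitely generated module over the noetherian ring $k[\Mat_n^l]^G$. So there is an $m$ such that every word in $X_1,\ldots,X_l$ is a linear combination, with invariant coefficients, of words of length at most $m$. Let $Z^{\rm gen}$ be the $\mu_1\times\lambda_1$ matrix with entries $\sum_w\xi_{abw}\,w$, where $w$ runs over the words in $z_1,\ldots,z_l$ of length $1,\ldots,m$ and the $\xi_{abw}$ are indeterminates.

\begin{thm}\label{thm.several}
In every characteristic, the coefficients of $D_\chi(Z^{\rm gen})$ as a polynomial in the $\xi_{abw}$ form a finite homogeneous spanning set of the $k[\Mat_n^l]^G$-module $k[\Mat_n^l]^U_\chi$.
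\end{thm}
\begin{proof}
These coefficients are homogeneous and lie in $k[\Mat_n^l]^U_\chi$. By the choice of $m$ and (E1), every $D_\chi(Z)$ is obtained from $D_\chi(Z^{\rm gen})$ by substituting invariants for the $\xi_{abw}$. Now apply Proposition~\ref{prop.span}.
\end{proof}

\begin{thebibliography}{KLMW}
\bibitem[ABW]{ABW} K.~Akin, D.~A.~Buchsbaum, J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. {\bf44} (1982), 207--278.
\bibitem[AK]{AK} E.~Ardonne, R.~Kedem, \emph{Fusion products of Kirillov--Reshetikhin modules and fermionic multiplicity formulas}, J. Algebra {\bf308} (2007), 270--294.
\bibitem[ATY]{ATY} S.~Ariki, T.~Terasoma, H.-F.~Yamada, \emph{Higher Specht polynomials}, Hiroshima Math. J. {\bf27} (1997), 177--188.
\bibitem[BoK]{BoK} W.~Borho, H.~Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. {\bf54} (1979), 61--104.
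\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem[CGH]{CGH} R.~Chou, M.~Gillespie, M.~Hanada, \emph{Nonvanishing higher Specht polynomials and a construction for three row and hook shape Garsia--Procesi modules}, arXiv:2609.12255.
\bibitem[DP]{DP} C.~De Concini, C.~Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. {\bf64} (1981), 203--219.
\bibitem[DT]{DT} A.~Dent, R.~Tange, \emph{Bases for spaces of highest weight vectors in arbitrary characteristic}, arXiv:1610.06948.
\bibitem[DW]{DW} H.~Derksen, J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. {\bf13} (2000), 467--479.
\bibitem[DZ]{DZ} M.~Domokos, A.~N.~Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups {\bf6} (2001), 9--24.
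\bibitem[Don]{Don} S.~Donkin, \emph{The normality of closures of conjugacy classes of matrices}, Invent. Math. {\bf101} (1990), 717--736.
\bibitem[FS]{FS} B.~L.~Feigin, A.~V.~Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. {\bf28} (1994), 55--72.
\bibitem[GR]{GR} M.~Gillespie, B.~Rhoades, \emph{Higher Specht bases for generalizations of the coinvariant ring}, Ann. Comb. {\bf25} (2021), 51--77.
\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.
\bibitem[KR]{KR} A.~N.~Kirillov, N.~Yu.~Reshetikhin, \emph{The Bethe ansatz and the combinatorics of Young tableaux}, J. Soviet Math. {\bf41} (1988), 925--955.
\bibitem[KSS]{KSS} A.~N.~Kirillov, A.~Schilling, M.~Shimozono, \emph{A bijection between Littlewood--Richardson tableaux and rigged configurations}, Selecta Math. (N.S.) {\bf8} (2002), 67--135.
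\bibitem[Kos]{Kos} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. {\bf85} (1963), 327--404.
\bibitem[KP]{KP} H.~Kraft, C.~Procesi, \emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. {\bf53} (1979), 227--247.
\bibitem[KLMW]{KLMW} V.~Kreiman, V.~Lakshmibai, P.~Magyar, J.~Weyman, \emph{On ideal generators for affine Schubert varieties}, arXiv:math/0411127.
\bibitem[MvdK]{MvdK} V.~B.~Mehta, W.~van der Kallen, \emph{A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices}, Compositio Math. {\bf84} (1992), 211--221.
\bibitem[MWY]{MWY} D.~Muthiah, A.~Weekes, O.~Yacobi, \emph{On a conjecture of Pappas and Rapoport about the standard local model for $\GL_d$}, J. Reine Angew. Math. {\bf772} (2021), 175--185.
\bibitem[SV]{SV} V.~V.~Schechtman, A.~N.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. {\bf106} (1991), 139--194.
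\bibitem[SW]{SW} M.~Shimozono, J.~Weyman, \emph{Graded characters of modules supported in the closure of a nilpotent conjugacy class}, European J. Combin. {\bf21} (2000), 257--288.
\bibitem[T1]{T1} R.~Tange, \emph{Highest weight vectors for the adjoint action of $\GL_n$ on polynomials}, arXiv:1102.0310.
\bibitem[T2]{T2} R.~Tange, \emph{Highest-weight vectors for the adjoint action of $\GL_n$ on polynomials, II}, arXiv:1307.6678.
\bibitem[T3]{T3} R.~Tange, \emph{Highest weight vectors and transmutation}, arXiv:1502.04867.
\bibitem[Tan]{Tan} T.~Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. {\bf34} (1982), 575--585.
\bibitem[W1]{W1} J.~Weyman, \emph{The equations of conjugacy classes of nilpotent matrices}, Invent. Math. {\bf98} (1989), 229--245.
\bibitem[W2]{W2} J.~Weyman, \emph{Two results on equations of nilpotent orbits}, J. Algebraic Geom. {\bf11} (2002), 791--800.
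\end{thebibliography}

\end{document}
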